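# Completing the stringy selection rules of heterotic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rule 4 of the $\mathbb Z_3$ orbifold has recently been derived from its eclectic flavor symmetry. We prove a converse and extend both directions to factorizable Abelian orbifolds with arbitrary discrete Wilson lines. At any order, and outside five explicit twist configurations, a worldsheet correlator of matter fields vanishes identically if and only if it fails a finite symmetry test or a sharpened Rule 5. With Wilson lines, Rule 4 of the $\mathbb Z_3$ orbifold survives exactly when the fields carry equal Wilson-line charges. Four of the five exceptional configurations obey a new selection rule, governed by complex reflection groups.

## 1 Introduction

A selection rule tells us which couplings vanish. Model building also relies on the opposite statement, that couplings allowed by all known rules are present. For heterotic orbifolds this expectation has failed repeatedly. Besides gauge invariance, the space group rule and $R$-charge conservation, their correlators [1,2] obey Rule 4 [3], Rule 5 [4] and Rule 6 [5]. These were found by inspecting worldsheet instantons and were regarded as "stringy miracles" [6].

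Knapp-Pérez, Liu, Nilles and Ramos-Sánchez [7] showed that Rule 4 of $\mathbb T^2/\mathbb Z_3$ follows from a non-Abelian $R$-symmetry inside the eclectic flavor group. They expected Wilson lines to spoil the rule, but left this undecided. Other zeros have been traced to gaps in spaces of modular forms [8] and to topological defect lines [9]. All of these are sufficient conditions for vanishing. To our knowledge, no converse is known for couplings of arbitrary order.

In this paper we give a necessary and sufficient condition. It covers any number of matter fields, any massless oscillator content and any discrete Wilson lines, apart from five twist configurations in $\mathbb Z_4$ and $\mathbb Z_6$ planes. It shows that the symmetries of [7], together with the usual $R$-symmetry, explain every identically vanishing $\mathbb Z_3$ correlator with six or more twisted fields and no Wilson lines. It also settles the Wilson-line question, explains Rule 6 and strengthens Rule 5. The exceptions are real, since four of them obey a new rule.

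Like Rules 4–6, our criterion concerns correlators before integration over vertex positions. For trilinear terms the correlator is the coupling itself. At higher order, summing and integrating nonzero correlators may produce further zeros, which we do not classify.

Section 2 recalls the known rules. Section 3 sets up the instanton sum and states the criterion. Section 4 treats planes with few instantons, and Section 5 gives the general proof. Section 6 derives the consequences, and Section 7 summarizes.

## 2 Rules 4, 5 and 6 in heterotic orbifolds

The space group is $S=\Lambda\rtimes P$. The lattice is a sum of three planar lattices, and the Abelian point group $P\subset\mathrm{SU}(3)$ acts plane by plane. This covers $\mathbb Z_3$, $\mathbb Z_4$, $\mathbb Z_6$-I, $\mathbb Z_6$-II and the $\mathbb Z_N\times\mathbb Z_M$ orbifolds on factorizable lattices. The gauge embedding consists of shifts and discrete Wilson lines. Each plane has a Kähler modulus $T$, and we usually suppress the plane index.

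In a given plane, $\Lambda$ is $\mathbb Z[\omega]$ with $\omega=e^{2\pi i/3}$, or $\mathbb Z[i]$, or $\mathbb Z+U\mathbb Z$. In the last case we take $U$ generic, meaning that it solves no rational quadratic equation. The group $\mu$ of rotations of $\Lambda$ then has order 6, 4 or 2, respectively.

Consider a coupling of massless matter fields that satisfies the point group rule. Suppose $L$ of them are twisted in the plane, by $\theta_\alpha=e^{2\pi ik_\alpha}$ with $0<k_\alpha<1$. Then $M=\sum k_\alpha$ is an integer.

Field $\alpha$ carries $N_\alpha$ oscillators $\partial X$ of level $k_\alpha$ and $\bar N_\alpha$ oscillators $\partial\bar X$ of level $1-k_\alpha$. Massless twisted states have total level below 1, so $N_\alpha\bar N_\alpha=0$. We write $N$ and $\bar N$ for the totals.

Let $\nu$ count the untwisted matter fields whose H-momentum lies in this plane. Picture changing inserts $R$ currents $\bar\partial\bar X$, and H-momentum conservation fixes [4]

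$$R=M-1+\nu\ \ge 0 .\tag{2.1}$$

The nontrivial factor in the superpotential amplitude is

$$\mathcal F=\Big\langle\prod_{\rm planes}(\partial X)^{N}(\partial\bar X)^{\bar N}(\bar\partial\bar X)^{R}\ \prod_\alpha\sigma_\alpha\Big\rangle .\tag{2.2}$$

A current at a twist field stands for its leading expansion coefficient there. Vertices are kept at separated points, and the $R$ currents may be assigned to them in any way. Define

$$s=N-\bar N-R,\qquad h=L-M-1,\qquad \bar h=M-1 .$$

Without Wilson lines, the known rules are as follows [6].

- **Rule 4.** If all twisted fields share a fixed point in the plane, then $s\equiv0 \bmod|\mu|$.
- **Rule 5.** If $\bar h=0$, then $N\ge\bar N$. If $h=0$, then $N\le\bar N+R$.
- **Rule 6.** If a rotation $u$ is a power of every $\theta_\alpha$, then $u^s=1$.

## 3 Twist correlators with Wilson lines

### 3.1 The origin of the wave functions

The gauge embedding is trivial on $\Lambda'=\sum_{\theta\in P}(1-\theta)\Lambda$. The model is therefore an orbifold, by the finite Abelian group $G=S/\Lambda'$, of a product of two theories. One is the sigma model on $\mathbb C^3/\Lambda'$. The other contains the gauge degrees of freedom and the fermions.

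Since $G$ is Abelian, each vertex operator belongs to a single twisted sector. Sphere correlators thus factorize between the two theories, and the second factor does not depend on the instanton.

A physical state is $G$-invariant. Its twist field is accordingly a superposition

$$\sigma_\alpha=\sum_{f\bmod\Lambda'}\psi_\alpha(f)\,\sigma_f$$

over fixed points, where $\psi_\alpha$ is an eigenfunction of $G$. At generic moduli, massless states have no momentum or winding along fixed tori. Hence $\psi_\alpha$ depends only on the planes in which the field is twisted.

Rotations of $\psi_\alpha$ give the usual $\gamma$-phases, and translations give Wilson-line phases. For two fields with the same constructing element and gauge momenta $p_\alpha,p_\beta$, the translation phases differ by

$$e^{\pm2\pi i(p_\alpha-p_\beta)\cdot A(\lambda)},\qquad\lambda\in\Lambda ,\tag{3.1}$$

with an overall sign fixed by convention. Wilson-line effects on ground-state trilinear couplings were studied in [10]. Our general proof uses only that each $\psi_\alpha$ is periodic under $\Lambda'$, so it also applies to superpositions of fields.

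### 3.2 Instantons and their weights

We use the standard free-field description [2,11,12]. Fix cuts on the sphere and work in one plane with $L\ge2$. An instanton has $X(z_\alpha)=f_\alpha$, where $(1-\theta_\alpha)f_\alpha\in\Lambda$. Its monodromy at $z_\alpha$ is the rotation by $\theta_\alpha$ about $f_\alpha$. These rotations multiply to the identity precisely when

$$\sum_{\alpha=1}^L\theta_1\cdots\theta_{\alpha-1}(1-\theta_\alpha)f_\alpha=0 .\tag{3.2}$$

Let $H\cong\mathbb C^{L-2}$ be the space of complex solutions of (3.2) modulo common translations. This is the twisted cohomology space of [13]. For $x\in H$, the classical solution has

$$\begin{aligned}
\xi_x&=\partial X\,dz=Q_x(z)\prod_\alpha(z-z_\alpha)^{k_\alpha-1}dz, &&\deg Q_x<h,\\
\xi'_x&=\partial\bar X\,dz=Q'_x(z)\prod_\alpha(z-z_\alpha)^{-k_\alpha}dz, &&\deg Q'_x<\bar h .
\end{aligned}\tag{3.3}$$

Call these spaces of forms $\Omega$ and $\Omega'$. If $x=0$, then $|X-f_1|^2$ is bounded and subharmonic on the sphere, so $X$ is constant. Since $h+\bar h=L-2$, the assignment $x\mapsto(\xi_x,\xi'_x)$ is a bijection. It is linear in the first entry, antilinear in the second, and real analytic in the $z_\alpha$.

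Let $E_+(x)$ and $E_-(x)$ be the integrals of $|\partial X|^2$ and $|\bar\partial X|^2$, in units of the area of $\mathbb C/\Lambda$. The difference $E_+-E_-$ is the signed area of the map and does not depend on the $z_\alpha$.

Now let $x$ collect the data of all three planes, and set

$$\varphi(x)=\sum_{f\mapsto x}\ \prod_\alpha\psi_\alpha(f_\alpha).\tag{3.4}$$

The sum runs over the fixed-point tuples that represent $x$, modulo common translations in $\Lambda'$. With $q=e^{2\pi iT}$,

$$\mathcal F=Z\sum_x\varphi(x)\prod_{\rm planes}W(x)\,q^{E_+(x)}\,\bar q^{E_-(x)} .\tag{3.5}$$

Here $Z\neq0$ is the quantum factor and $W$ is the Wick polynomial of the currents. Each current is either replaced by its classical value or contracted. The only contractions are $\langle\partial X\,\partial\bar X\rangle$ and $\langle\partial X\,\bar\partial\bar X\rangle$. They are independent of $x$ and proportional to $1/\mathrm{Im}\,T$. In particular,

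$$W(ux)=u^sW(x)\qquad\text{for }|u|=1 .\tag{3.6}$$

### 3.3 The criterion

Call a plane *exceptional* if $M=1$ and $L\ge4$. The only possibilities are the twists

$$(\tfrac14)^4,\quad(\tfrac16)^2(\tfrac13)^2,\quad(\tfrac16)^3(\tfrac12),\quad(\tfrac16)^4(\tfrac13),\quad(\tfrac16)^6 .\tag{3.7}$$

None occurs in $\mathbb Z_3$, $\mathbb Z_2\times\mathbb Z_2$ or $\mathbb Z_3\times\mathbb Z_3$ orbifolds.

For a plane with $L=3$ and $M=1$, define, with indices modulo 3,

$$C=\prod_{\beta=1}^3\Big(k_{\beta+1}\frac{\partial}{\partial y_{\beta+1}}-k_{\beta-1}\frac{\partial}{\partial y_{\beta-1}}\Big)^{\bar N_\beta}\prod_{\alpha=1}^3y_\alpha^{N_\alpha}\,\Big|_{y=(1,1,1)} .\tag{3.8}$$

Thus $C=1$ if $\bar N=0$, and $C=0$ if $\bar N>N$.

**Theorem.** Suppose that no plane is exceptional. Then $\mathcal F$ is not identically zero, as a function of the vertex positions and Kähler moduli, if and only if both of the following hold.

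**(O)** Every plane is of one of four types:

- $L=0$ and $\nu=1$;
- $L=2$, $\nu=0$, $N_1=\bar N_2$ and $N_2=\bar N_1$;
- $L=3$, $M=1$ and $C\ne0$;
- $L\ge4$ and $M\le L-2$.

**(S)** The function

$$\Phi(x)=\sum_{u\in\mu_1\times\mu_2\times\mu_3}u_1^{s_1}u_2^{s_2}u_3^{s_3}\,\varphi(ux)\tag{3.9}$$

is not identically zero.

Both conditions remain necessary when exceptional planes are present.

Condition (S) is a symmetry test. One restricts the product of wave functions to configurations that obey the space group rule, and then projects onto the required charge under translations and rotations. We will see that $\varphi$ is periodic, so the test is finite.

## 4 Lessons from planes with few instantons

### 4.1 Restrictions from the oscillators

If $L=0$, the plane has no instantons and no $\partial X$ to contract with. Hence $R=0$, that is, $\nu=1$.

Next let $L\ge2$ and $h=0$. Then $\Omega=0$, so the classical value of $\bar\partial\bar X$ vanishes. Its contraction with $\partial X(z)$ has no pole at coincident points. As a function of $z$ it therefore lies in $\Omega$, and it vanishes too. We need $R=0$, whereas (2.1) gives $R=L-2+\nu$. This leaves only $L=2$ and $\nu=0$.

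Whenever $M=1$, we have $\Omega'=0$, so the remaining contraction is fixed by its double pole:

$$\langle\partial X(z)\,\partial\bar X(w)\rangle\propto\partial_z\Big[\frac{c(z)}{c(w)\,(z-w)}\Big],\qquad c(z)=\prod_\alpha(z-z_\alpha)^{k_\alpha}.$$

Its leading coefficient for $z\to z_\alpha$ and $w\to z_\beta\neq z_\alpha$ is

$$\frac{k_\alpha c_\alpha}{c_\beta\,(z_\alpha-z_\beta)},\qquad c_\alpha=\prod_{\gamma\ne\alpha}(z_\alpha-z_\gamma)^{k_\gamma}.\tag{4.1}$$

For $L=2$ all oscillators must be contracted. So $W\ne0$ exactly when they match as stated in (O).

For $L=3$ and $M=1$, the space $\Omega$ has a single generator. Its leading coefficient at $z_\alpha$ is $c_\alpha/\prod_{\gamma\ne\alpha}(z_\alpha-z_\gamma)$. Divide each oscillator $\partial X$ by this coefficient. Its classical value and its contractions with $\bar\partial\bar X$ then no longer depend on $\alpha$, and (4.1) becomes

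$$\pm k_{\beta\pm1}\,(z_{\beta+1}-z_{\beta-1})/c_\beta\qquad\text{for }\alpha=\beta\pm1 .$$

Every $\partial\bar X$ must be contracted, and summing over the ways of doing so produces (3.8). Thus $W$ is proportional to $C$. Its leading term at large $\mathrm{Im}\,T$ is a nonzero multiple of

$$C\,(\mathrm{Im}\,T)^{-\bar N}\,x^{N-\bar N}\bar x^{R},\tag{4.2}$$

where $x$ is a coordinate on $H\cong\mathbb C$. This proves that (O) is necessary.

### 4.2 Restrictions from the lattice

A sum such as (3.5) could vanish through cancellations between instantons that are not related by any symmetry. We exclude this by finding instantons with no such partners.

Call $x$ *isolated* if the only lattice points $y$ with $E_\pm(y)=E_\pm(x)$ for all vertex positions are the points $ux$, $u\in\mu$.

We use one arithmetic fact about $\mathcal O=\mathbb Z[\omega]$ or $\mathbb Z[i]$:

> **(A)** Let $x\in\mathcal O^d$ be nonzero, and suppose that every common prime factor of its coordinates divides 6. If $\rho x\in\mathcal O^d$ and $|\rho|=1$, then $\rho\in\mu$.

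Indeed, $\rho$ lies in the fraction field and is integral at all primes not dividing 6. Each prime dividing 6 is its own conjugate up to a unit, so $\rho\bar\rho=1$ forces valuation zero there. Hence $\rho$ is a unit.

Now take $L=3$ and $M=1$, and label the fields so that $k_1$ is the smallest twist. Put $a=(1-\theta_2)(f_2-f_1)$, which lies in $\mathcal O$. By (3.2), $f_3-f_1$ is a unit times $a/(1-\theta_3)$. All $\psi_\alpha$ are periodic under $(1-\theta_1)\mathcal O$. Therefore $\varphi$ depends on $a$ only modulo

$$\mathfrak m=(1-\theta_1)\,\mathrm{lcm}(1-\theta_2,\,1-\theta_3).$$

There are four cases.

| twists | $\mathfrak m$ | representatives of $\mathcal O/\mathfrak m$, up to $\mu$ |
|---|---|---|
| $(\frac13,\frac13,\frac13)$ | $3$ | $1,\ \sqrt{-3},\ 3$ |
| $(\frac14,\frac14,\frac12)$ | $(1+i)^3$ | $1,\ 1+i,\ 2,\ (1+i)^3$ |
| $(\frac16,\frac16,\frac23)$ | $\sqrt{-3}$ | $1,\ \sqrt{-3}$ |
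| $(\frac16,\frac13,\frac12)$ | $2\sqrt{-3}$ | $1,\ 2,\ \sqrt{-3},\ 2\sqrt{-3}$ |

Since $E_+\propto|a|^2$, fact (A) shows that every listed representative is isolated. Each class therefore contains a nonzero isolated instanton. We now prove the same at higher order.

## 5 Proof for couplings of any order

### 5.1 Constraints from the vertex positions

**Lemma 1.** Let $h,\bar h\ge1$. There is a nonempty open set $\mathcal C\subset H\setminus\{0\}$, invariant under multiplication by $\mathbb C^\times$, such that every $x\in\mathcal C$ has the following properties.

(a) None of $Q_x(z_\alpha)$ and $Q'_x(z_\alpha)$ vanishes identically in the vertex positions.

(b) If $y\in H$ satisfies $E_\pm(y)=E_\pm(x)$ for all positions, then $y=\rho x$ with $|\rho|=1$.

*Proof.* Extend $E_-$ to a Hermitian form $E_-(x,y)=\langle\xi'_x,\xi'_y\rangle$. The inner product on $\Omega'$ is antilinear in its first entry.

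Move the twist fields by a diffeomorphism generated by a vector field $v$. The classical solution is stationary, so $E_++E_-$ changes by a constant times $\mathrm{Re}\int\bar\partial v\,\partial X\partial\bar X$. Stokes' theorem turns this into residues. Since $E_+-E_-$ is constant, polarization gives the usual stress-tensor identity

$$\frac{\partial E_-(x,y)}{\partial z_\alpha}=\kappa\,\mathrm{Res}_{z_\alpha}(\xi_x\xi'_y),\qquad\kappa\ne0 .\tag{5.1}$$

Suppose that $x\ne0$ is holomorphic at some positions $z^0$, meaning that $\xi'_x=0$ there. The $\bar z_\alpha$-derivatives of $E_-(x,y)$ involve $\xi_y\xi'_x$ and vanish at $z^0$. The first variation of $\xi'_x$ therefore obeys

$$\langle\delta\xi'_x,\xi'\rangle=\kappa\sum_\alpha\delta z_\alpha\,\mathrm{Res}_{z_\alpha}(\xi_x\xi')\qquad\text{for all }\xi'\in\Omega' .\tag{5.2}$$

The quadratic differential $\xi_x\xi'$ has at most simple poles at the $z_\alpha$ and is regular elsewhere. It is thus determined by its residues. Multiplication by $\xi_x$ is injective, so (5.2) shows that $\delta z\mapsto\delta\xi'_x$ is onto $\Omega'$.

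Fix some positions and let $x_*$ be the instanton with $Q=1$ and $Q'=0$ there. By the implicit function theorem, every $x$ near $x_*$ is holomorphic at some nearby positions $z^0$. For $x$ close enough, all $Q_x(z^0_\alpha)$ are nonzero. Let $\mathcal C$ consist of the nonzero multiples of these $x$. This step adapts Green's density argument from Noether–Lefschetz theory [14].

By surjectivity, we can move away from $z^0$ so that $Q'_x=\epsilon+O(\epsilon^2)$, with a constant leading term $\epsilon$. This proves (a).

For (b), note that $y$ is also holomorphic at $z^0$, and $\xi_y\ne0$. Expanding $E_-(x)=E_-(y)$ to second order gives $\|\delta\xi'_x\|=\|\delta\xi'_y\|$ for every $\delta z$. The two variations therefore have the same kernel.

By (5.2), these kernels are the annihilators of $\xi_x\Omega'$ and $\xi_y\Omega'$. Hence $\xi_x\Omega'=\xi_y\Omega'$. Multiplication by the rational function $\xi_y/\xi_x$ thus maps the nonzero finite-dimensional space $\Omega'$ to itself. It has an eigenvector, so the function is a constant $\rho$. Therefore $y=\rho x$, and equality of $E_+$ gives $|\rho|=1$. ∎

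### 5.2 Constraints from the lattice

Use $f_2-f_1,\dots,f_{L-1}-f_1$ as coordinates on $H$. Since $(1-\theta_\alpha)^{-1}\Lambda\subset\frac16\Lambda$, the function $\varphi$ is supported on $\Gamma=(\frac16\Lambda)^{L-2}$.

A shift of these coordinates by $36\Lambda$ changes $f_L$ by an element of $6\Lambda\subset\Lambda'$. Hence $\varphi$ is periodic under $216\,\Gamma$.

**Lemma 2.** Let $h,\bar h\ge1$. Every class in $\Gamma/216\,\Gamma$ contains an isolated instanton that lies in $\mathcal C$.

*Proof.* The rank $L-2$ is at least two.

First let $\Lambda=\mathcal O$. The open cone $\mathcal C$ contains a lattice vector, and hence a primitive one. Since $\mathcal O$ is a principal ideal domain, we may take this as the first vector of a basis of $\Gamma$.

Choose a representative $(x_1,x_2,\dots)$ of the class with $x_2\ne0$. By the Chinese remainder theorem, we can shift $x_1$ by a multiple of 216 so that it is divisible by no prime factor of $x_2$ coprime to 6. We can also make $|x_1|$ as large as we like, which puts $x$ in $\mathcal C$. Lemma 1(b) and fact (A) then show that $x$ is isolated.

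Now let $\Lambda=\mathbb Z+U\mathbb Z$ with $U$ generic. Choose $v\in\Gamma\cap\mathcal C$ with $v_1/v_2$ not real, and add a large multiple of $216\,v$ to any representative. The result $x$ lies in $\mathcal C$, and $x_1,x_2$ form a basis of $\mathbb Q+U\mathbb Q$.

If $\rho x\in\Gamma$, multiplication by $\rho$ preserves $\mathbb Q+U\mathbb Q$. As $U$ is not quadratic, $\rho$ is rational. Then $|\rho|=1$ gives $\rho=\pm1$. ∎

### 5.3 Proof of the theorem

Substitute $x\to ux$ in (3.5) and average over $u$. By (3.6), this replaces $\varphi$ by a constant multiple of $\Phi$. So (S) is necessary, and (O) is necessary by Section 4.1. Neither argument excludes exceptional planes.

Conversely, assume (O) and (S), and that no plane is exceptional. The function $\Phi$ has the periodicities found above, because the period lattices are $\mu$-invariant. We can therefore choose $x$ with $\Phi(x)\ne0$ whose components are as follows:

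- in planes with $L\le2$, the component is zero, and (O) gives $s=0$;
- in planes with $L=3$, it is a nonzero isolated instanton from Section 4.2;
- in planes with $L\ge4$, it is an isolated instanton from Lemma 2.

In each plane, every lattice point that is not a rotation of $x$ has different functions $E_\pm$. Its values agree with those of $x$ only on a proper real-analytic subset of the vertex positions. There are countably many such subsets, so we can choose positions outside all of them. By Lemma 1(a), we can also require that, in planes with $L\ge4$, no classical current of $x$ vanishes at its insertion point.

At these positions, $\mathcal F/Z$ is a convergent series in the functions

$$\prod_{\rm planes}(\mathrm{Im}\,T)^{-j}\,q^{E_+}\bar q^{E_-},$$

with bounded $j$ and a discrete set of exponents. Such an expansion is unique.

Take the coefficient with the exponents of $x$ and the smallest possible number $j$ of contractions in each plane. Only the rotations $ux$ contribute to it. By (3.6), it equals $\Phi(x)$ times a nonzero constant and the leading terms of the $W(x)$.

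These leading terms are nonzero. For $L\le2$ this was shown in Section 4.1, and for $L=3$ it is (4.2). For $L\ge4$ the leading term is the product of the classical currents. Hence $\mathcal F\not\equiv0$. ∎

## 6 Consequences

### 6.1 The known rules

Suppose that a plane has no Wilson line and that $u\in\mu$ fixes all the relevant fixed points modulo $\Lambda$. Then $\varphi(ux)=\varphi(x)$, and (S) requires $u^s=1$.

Rotations about a common fixed point give Rule 4. Common powers of the twists give Rule 6. In the latter case $u$ commutes with $P$ and preserves $\Lambda$, so it is an $R$-symmetry of the model. It may permute the fixed points of other sectors, which is why it forbids only some couplings. Rule 6 thus has the same origin that [7] found for Rule 4.

In a $\mathbb Z_3$ plane without Wilson line, the ingredients of (S) are familiar. The space group rule, the sum over translations and the rotation by $-1$ correspond to the generators $\mathrm B$, $\mathrm A$ and $\mathrm C$ of $\Delta(54)$ in [7]. The rotation by $\omega$ is the usual $R$-symmetry. In $\mathbb T^6/\mathbb Z_3$, condition (O) is automatic for $L\ge6$. These symmetries therefore account for all identically vanishing correlators with six or more twisted fields.

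Condition (O) strengthens Rule 5. If $h=0$ and $L\ge3$, the correlator vanishes for *every* oscillator content. An example is any $\mathbb Z_6$-II coupling of three $\theta^2$ fields and two $\theta^3$ fields, since the second plane has twists $(\frac23)^3$.

### 6.2 Rule 4 with Wilson lines

In $\mathbb T^6/\mathbb Z_3$, all twists equal $\frac13$. In each plane, write

$$(1-\omega)f_\alpha\equiv n_\alpha+(1-\omega)j_\alpha\pmod 3,\qquad n_\alpha,j_\alpha\in\mathbb Z_3 .$$

A localized field has a definite fixed point $n_\alpha$ and wave function $\psi_\alpha=\omega^{m_\alpha j_\alpha}$. We call $m_\alpha$ its *Wilson-line charge*. By (3.1), fields with the same constructing element have $m_\alpha-m_\beta\equiv\pm3(p_\alpha-p_\beta)\cdot A$ modulo 3.

**Corollary.** Let $L\ge6$, or let $L=3$ with $C\ne0$ in all planes. Then $\mathcal F\not\equiv0$ if and only if, in every plane,

1. $\sum n_\alpha\equiv\sum m_\alpha\equiv0 \pmod 3$;
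2. $s\equiv\sum m_\alpha n_\alpha \pmod 3$;
3. $s$ is even whenever both $n_\alpha$ and $m_\alpha$ are independent of $\alpha$.

*Proof.* Modulo 3, equation (3.2) reads $\sum n_\alpha\equiv0$ and $\sum j_\alpha\equiv\sum(\alpha-1)n_\alpha$. Every solution lifts to an exact one by solving for $f_L$. The sum over translations $j_\alpha\to j_\alpha+1$ in (3.4) is nonzero exactly when $\sum m_\alpha\equiv0$. This gives condition 1.

Rotation by $\omega$ sends $j_\alpha$ to $j_\alpha-n_\alpha$, so $\varphi(\omega x)=\omega^{-\sum m_\alpha n_\alpha}\varphi(x)$. This gives condition 2. When it holds,

$$\Phi(x)\propto\varphi(x)+(-1)^s\varphi(-x).$$

The two terms have disjoint supports unless the $n_\alpha$ are all equal. If they are equal, translate them to zero. Then $\Phi\propto\omega^{m\cdot j}+(-1)^s\omega^{-m\cdot j}$ on the set $\sum j_\alpha\equiv0$. This vanishes identically exactly when $s$ is odd and the $m_\alpha$ are all equal. ∎

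Condition 2 is an $R$-charge rule with Wilson-line phases, of the kind derived in [15]. Condition 3 is the exact remnant of Rule 4. Although the Wilson line breaks $\Delta(54)$, the rule holds at all orders for fields of equal charge. For unequal charges it fails.

As an example, take the standard embedding $V=(\frac13,\frac13,-\frac23,0^5)(0^8)$. In the first plane add

$$A=(\tfrac13,-\tfrac13,0^6)(\tfrac13,\tfrac13,\tfrac13,\tfrac13,0^4).$$

This is modular invariant, since $3A$ lies in the gauge lattice, $3A^2=2$ and $V\cdot A=0$.

At the origin there are three massless fields with one oscillator $\partial X^1$ each, whose gauge momenta are the permutations of the first three entries of $V$. These momenta sum to zero and have $3p\cdot A=0,1,-1$. The trilinear coupling has $s_1=3$, so Rule 4 would forbid it. Writing $[a]=a\bmod\sqrt{-3}$, its first-plane factor is, up to sign,

$$\sum_{a\in\mathbb Z[\omega]}a^3\,\omega^{[a]}\,q^{|a|^2}=3\sqrt3\,i\,\big(q-8q^4+20q^7+\dots\big).$$

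The other two planes contribute $\sum_a q^{|a|^2}$. This Yukawa coupling is therefore nonzero.

### 6.3 A new rule in the exceptional planes

**Proposition.** Suppose that a plane has $\nu=0$ and one of the twist configurations below. In the last row, suppose also that the fields share their fixed point and Wilson-line phases in that plane. Then $\mathcal F=0$ unless $s$ is a nonnegative integer combination of the listed degrees.

| twists | group | degrees | newly forbidden |
|---|---|---|---|
| $(\frac16)^3(\frac12)$ | $G_4$ | 4, 6 | $s=2$ |
| $(\frac16)^4(\frac13)$ | $G_{25}$ | 6, 9, 12 | $s=3$ |
| $(\frac16)^6$ | $G_{32}$ | 12, 18, 24, 30 | $s=6$ |
| $(\frac14)^4$ | $G_8$ | 8, 12 | $s=4$ |

*Proof.* Here $R=0$ and $\Omega'=0$. So $E_-=0$, and $E_+$ is the area, a positive Hermitian form that does not depend on the vertex positions. Every $\partial\bar X$ must be contracted. Hence $W$ vanishes for $s<0$, and is otherwise a homogeneous holomorphic polynomial of degree $s$ on $H$.

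The first $L-1$ fields have a common twist $\theta$. Braiding two neighbors among them acts on $H$ by

$$b_\alpha:\ (f_\alpha,f_{\alpha+1})\mapsto\big(f_\alpha+\theta(f_{\alpha+1}-f_\alpha),\ f_\alpha\big),\qquad1\le\alpha\le L-2 .$$

This preserves (3.2), $f_L$ and the area. It also preserves $\varphi$. For twist $\frac16$, the wave functions are constant on $\Lambda$, because $1-\theta$ is a unit. For twist $\frac14$, the map exchanges the two positions modulo $(1+i)\Lambda$, and the two wave functions agree in this plane.

Each $b_\alpha$ is a unitary reflection with nontrivial eigenvalue $-\theta$. This has order 3 for twist $\frac16$ and order 4 for twist $\frac14$. The roots $\theta e_\alpha-e_{\alpha+1}$ form a basis of $H$, since $\theta^{L-1}\ne1$. The braid relations fix the angles between them.

Two, three or four such reflections of order 3 generate $G_4$, $G_{25}$ or $G_{32}$, and two of order 4 generate $G_8$ [16]. The invariants of these finite groups form polynomial rings whose generators have the listed degrees [17].

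In (3.5) we may therefore replace $W$ by its group average. This average vanishes unless there is an invariant of degree $s$. ∎

The $b_\alpha$ form the Burau representation at a root of unity [18]. For local couplings with twists $(\frac13)^3$, the same argument gives a cyclic group of order 6 and reproduces Rule 4.

The last two rows have an independent check. Their instanton lattices are $E_8$ and $D_4$. The forbidden sums would be cusp forms of weight 10 for $\mathrm{SL}(2,\mathbb Z)$ and weight 6 for $\Gamma_0(2)$, and neither space has a nonzero element.

The new rule already acts in the standard embedding of the $\mathbb Z_4$ orbifold, with $V=(\frac14,\frac14,-\frac12,0^5)(0^8)$. Massless states in the $\theta$ sector have oscillator level $\frac{11}{16}-\frac12p^2$. Consider the following four, with only the first three entries of $p$ shown.

| gauge momentum | oscillators |
|---|---|
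| $(\frac14,\frac14,-\frac12)$ | $(\partial X^1)^2$ |
| $(-\frac34,\frac14,\frac12)$ | $\partial X^1$ |
| $(\frac14,\frac14,-\frac12)$ | $\partial X^3$ |
| $(\frac14,-\frac34,\frac12)$ | $\partial X^1$ |

Place all four at the origin of planes 1 and 2. In plane 3, place the first two at one fixed point and the last two at another.

This quartic coupling is gauge invariant and has $(s_1,s_2,s_3)=(4,0,0)$. It satisfies the space group rule, $R$-charge conservation and Rules 4, 5 and 6. By the proposition, it vanishes.

## 7 Summary and outlook

We have characterized the identically vanishing matter correlators of factorizable Abelian orbifolds, at all orders and with arbitrary discrete Wilson lines, outside the five configurations (3.7). The main outcomes are these:

- Every such zero comes from the symmetry test (S), which contains Rules 4 and 6, or from the oscillator condition (O), which strengthens Rule 5.
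- For $\mathbb Z_3$, $\mathbb Z_2\times\mathbb Z_2$ and $\mathbb Z_3\times\mathbb Z_3$, the classification has no exceptions.
- In the $\mathbb Z_3$ orbifold with Wilson lines, Rule 4 holds precisely for fields of equal Wilson-line charge.
- Four exceptional configurations obey a new rule, set by the invariants of a complex reflection group.

Several questions remain open. We have not proved a converse in the exceptional planes, where there may be further zeros. Non-factorizable lattices and off-diagonal Kähler moduli are not covered. Finally, integration over vertex positions can remove nonzero correlators, and it would be interesting to know whether modular zeros [8] account for all such cases.
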